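\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,thmtools,thm-restate,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cnst}[thm]{Construction}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fp}{\mathbb{F}_p}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}

\begin{document}
\title{Explicit Reed--Solomon Codes Attaining the Half-Singleton Bound in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $[n,k]$ linear code corrects at most $n-2k+1$ insertions and deletions. Reed--Solomon codes attaining this bound exist over fields of size $n^{O(k)}$. The known explicit constructions for general $k$ need fields of size $n^{k^{O(k)}}$, and run in polynomial time only when $k=O(\log n/\log\log n)$.

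We give closed-form evaluation points that attain the bound for every $k$ over a field of size $n^{O(k^{11})}$. They are computable in deterministic polynomial time at all rates. For $k=O(\log n/\log\log n)$ we obtain field size $n^{O(k)}$ in deterministic polynomial time, which answers a question of Con, Shpilka and Tamo in that range. Both constructions extend to an adversary who may also permute the symbols.
\end{abstract}

\section{Introduction}

Classical error-correcting codes assume that the receiver knows the position of each symbol. Insertions and deletions (\emph{insdel} errors) destroy this information. They have been studied since the work of Levenshtein \cite{Lev}, and they arise in applications such as DNA storage.

Whether a Reed--Solomon code (RS-code) withstands such errors depends on its evaluation points. Con, Shpilka and Tamo \cite{CST} showed that random points from a field of size $n^{O(k)}$ give a code that corrects as many insdel errors as any linear code can. Their explicit points lie in a much larger field. At constant rate, a single element of that field takes exponentially many bits to write down.

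In this paper we remove this exponential loss, and obtain optimal RS-codes of every dimension in deterministic polynomial time.

\subsection{Basic definitions and notation}

We write $[n]=\{1,\dots,n\}$. Throughout, $k\ge2$, $n\ge 2k-1$, and
\[ m=k-1,\qquad \ell=2k. \]

\begin{defi}
The $[n,k]_q$ RS-code with distinct evaluation points $\alpha_1,\dots,\alpha_n\in\F_q$ consists of the vectors $(f(\alpha_1),\dots,f(\alpha_n))$, where $f\in\F_q[x]$ and $\deg f<k$.
\end{defi}

A vector $I\in[n]^s$ is \emph{injective} if its entries are distinct, and \emph{increasing} if $I_1<\dots<I_s$. For a word $c$ we put $c_I=(c_{I_1},\dots,c_{I_s})$.

\begin{defi}
A code of length $n$ \emph{corrects $n-s$ insdel errors} if $c_I\ne c'_J$ for all distinct codewords $c,c'$ and all increasing $I,J\in[n]^s$. It \emph{corrects permutations and $n-s$ insdel errors} if the same holds for all injective $I,J\in[n]^s$.
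\end{defi}

The first condition is the usual criterion in terms of common subsequences. The second says that the codeword stays determined even if the adversary first reorders its symbols \cite{Con}.

\subsection{Previous results}

Cheng, Guruswami, Haeupler and Li \cite{CGHL} proved the \emph{half-Singleton bound}. In its non-asymptotic form, it says that an $[n,k]$ linear code corrects at most $n-2k+1$ insdel errors. The main results of \cite{CST} are the following.

\begin{thm}[{\cite{CST}}]\label{thm:old}
There is an $[n,k]_q$ RS-code correcting $n-2k+1$ insdel errors with $q=O(n^{4k-2})$. There is a deterministic construction of such a code with $q=O\big(n^{k^2((2k)!)^2}\big)$, which runs in polynomial time for $k=O(\log n/\log\log n)$.
\end{thm}

The authors asked for a construction with $q=n^{O(k)}$. Two cases have since been treated. For $k=2$ the optimal field size is $\Theta(n^3)$, and it is achieved explicitly \cite{CST2,QZLL}. For $n=2k$, that is, for a single error, there is a polynomial-time construction \cite{BCGMY}. For general $k$, the explicit constructions of \cite{CST} and of Liu \cite{Liu} both have field size $n^{k^{O(k)}}$, and we know of no better one.

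If one gives up $\varepsilon n$ errors, random RS-codes work over fields of linear size \cite{CGLZ}. Con \cite{Con} introduced the variant with permutations and applied it to anonymous secret sharing. There too, the explicit bound is $O\big(n^{k^2((2k)!)^2}\big)$; see \cite[Table~I]{ZSZG}.

A related derandomization is due to Chatterjee, Ghosh, Guo, Gurjar, Raj and Zhang \cite{CGGGRZ}. Using identity tests for read-once determinants, they construct RS-codes that are higher-order MDS, over fields whose elements have quasi-polynomial bit length.

\subsection{Our results}

Our main theorem lowers the exponent in the explicit construction from $k^{O(k)}$ to a polynomial in $k$, and it removes the restriction on $k$.

\begin{restatable}{thm}{thmmain}\label{thm:main}
For all $k\ge2$ and $n\ge2k-1$, one can construct in deterministic time $\poly(n)$ an $[n,k]_q$ RS-code that corrects $n-2k+1$ insdel errors, where $q=p^{(2k)^{11}}$ and $p=O(n+k^5)$ is a prime. In particular, $q=n^{O(k^{11})}$.
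\end{restatable}

In the whole range where the construction of \cite{CST} is efficient, we can nearly match the existential exponent $4k-2$.

\begin{restatable}{thm}{thmsmall}\label{thm:small}
Fix $\varepsilon\in(0,1]$. For all $k\ge2$ and $n\ge2k-1$, one can construct in deterministic time $k^{O(k)}\poly(n)$ an $[n,k]_q$ RS-code that corrects $n-2k+1$ insdel errors, where
\[ q\le\big(2n+k^{O(1)}\big)^{(4+\varepsilon)k}=n^{O(k)}. \]
The running time is polynomial in $n$ for $k=O(\log n/\log\log n)$.
\end{restatable}

Here the implied constants depend on $\varepsilon$. For comparison, going over all the constraints that the code must satisfy takes time $n^{\Theta(k)}$ in this range.

\begin{restatable}{thm}{thmperm}\label{thm:perm}
Theorems~\ref{thm:main} and~\ref{thm:small} also hold for codes that correct permutations and $n-2k+1$ insdel errors, with the exponent $11$ in Theorem~\ref{thm:main} replaced by $15$.
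\end{restatable}

By the reduction in \cite{Con}, this gives explicit fully anonymous $(k-1,2k-1,n)$ ramp secret-sharing schemes with shares of $\poly(k)\log n$ bits.

These results fall short of the ideal statement, which is polynomial time and $q=n^{O(k)}$ simultaneously for all $k$. They also do not lower the existential exponent in Theorem~\ref{thm:old}.

\subsection{Proof idea}

As in \cite{CST}, we must make a family of $(2k-1)\times(2k-1)$ determinants nonzero. We do this with evaluation points that are rational functions of degree $\poly(k)$ in only four parameters.

We start from the points $1/(t-\gamma)$. Differentiating with respect to $\gamma$ maps kernel vectors of one matrix to kernel vectors of a neighbouring matrix. This forces the left and right kernels, however large, each to be spanned by the derivatives of a single vector. We can then compute the effect of a perturbation on the two kernels, and we find one perturbation that makes any $2k-2$ rows independent. Two further parameters let one point move freely, which handles the last row.

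After the four parameters are merged into one, any field element of large enough degree gives Theorem~\ref{thm:main}. For Theorem~\ref{thm:small} we compute a good element of degree $O(k)$ by linear algebra.

Several ingredients have precedents. M\"obius images of a subfield were used for $k=2$ in \cite{QZLL}. The use of derivatives is modelled on Wronskian arguments such as that of \cite{GK}. The device that moves one point is a rational form of the Shpilka--Volkovich generator \cite{SV,vMM}. The dimension count in Section~\ref{sec:small} follows the approach to hitting sets of Heintz and Schnorr \cite{HS}; see also \cite{GSS}.

\subsection{Organization}

Section~\ref{sec:ff} contains the main argument, over a function field. Sections~\ref{sec:any}, \ref{sec:small} and~\ref{sec:perm} prove Theorems~\ref{thm:main}, \ref{thm:small} and~\ref{thm:perm}, respectively. Section~\ref{sec:open} lists open questions.

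\section{Evaluation points over a function field}\label{sec:ff}

\subsection{An algebraic condition}

For injective $I,J\in[n]^s$ and $d\ge0$, let $V^d_{I,J}(\alpha)$ be the $s\times(2d+1)$ matrix whose $i$th row is
\[ \big(1,\ \alpha_{I_i},\dots,\alpha_{I_i}^d,\ \alpha_{J_i},\dots,\alpha_{J_i}^d\big). \]
We encode a pair $(f,g)$ of polynomials of degree at most $d$ by the column vector $(f_0-g_0,f_1,\dots,f_d,-g_1,\dots,-g_d)$. The matrix maps this vector to $(f(\alpha_{I_i})-g(\alpha_{J_i}))_i$. The vector is zero exactly when $f$ and $g$ are the same constant.

The arcs $I_i\to J_i$ form a disjoint union of directed paths and cycles, which we call the paths and cycles of $(I,J)$. A loop $I_i=J_i$ counts as a cycle. If $I$ and $J$ are increasing, then every cycle is a loop, since two increasing sequences with the same set of entries coincide.

The following condition is from \cite{CST}; a similar one appears in \cite{SW}.

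\begin{prop}\label{prop:cond}
Let $\alpha_1,\dots,\alpha_n$ be distinct. Suppose that $\det V^m_{I,J}(\alpha)\ne0$ for all increasing $I,J\in[n]^{2k-1}$ with at most $m$ loops. Then the RS-code corrects $n-2k+1$ insdel errors.
\end{prop}
\begin{proof}
Let $f,g$ have degree at most $m$ and satisfy $f(\alpha_{I_i})=g(\alpha_{J_i})$ for all $i$. If there are more than $m$ loops, then $f-g$ has more than $m$ roots. Otherwise the vector encoding $(f,g)$ is zero. In both cases $f=g$.
\end{proof}

\subsection{The evaluation points}

Call a prime $p$ \emph{suitable} if $p>\max(n,4k^2)$ and
\begin{equation}\label{eq:suit}
\binom ah\not\equiv\binom bh \pmod p\qquad\text{for all }1\le h\le b<a\le3k.
\end{equation}

\begin{lemma}\label{lem:prime}
There is an absolute constant $C$ such that for every $x\ge\max(n,Ck^5)$, a suitable prime in $(x,2x]$ exists and can be found in time $\poly(x)$.
\end{lemma}
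\begin{proof}
There are at most $(3k)^3$ differences $\binom ah-\binom bh$, and each is a positive integer less than $2^{3k}$. So at most $(3k)^4$ primes violate \eqref{eq:suit}. The interval contains $\Omega(x/\log x)$ primes, and we can test them all.
\end{proof}

From now on $p$ is suitable, and we regard $[n]$ as a subset of $\Fp$. Let $\gamma,\eta,\beta,\tau$ be indeterminates, and put $E=\ell^2$. For $t\in[n]$ define
\begin{equation}\label{eq:points}
u_t=\frac1{t-\gamma},\qquad
\phi_t=u_t+\sum_{s=1}^{\ell-2}\eta^{E+s^2}u_t^{s+2},\qquad
a_t=\phi_t+\frac{\tau}{t-\beta}.
\end{equation}
The $u_t$ are distinct, and hence so are the $\phi_t$ and the $a_t$. The next proposition is the core of the paper. We prove it in Section~\ref{sec:wide}.

\begin{prop}\label{prop:wide}
Let $1\le d\le m$, and let $I,J\in[n]^{2d}$ be injective with at most $d$ cycles. Then the $2d$ rows of $V^d_{I,J}(\phi)$ are linearly independent over $\Fp(\gamma,\eta)$.
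\end{prop}

The last term in \eqref{eq:points} allows us to add one more row.

\begin{lemma}\label{lem:move}
Let $b_1,\dots,b_n$ lie in a field $\F\supseteq\Fp$, and let $\beta,\tau$ be indeterminates over $\F$. Let $P\in\Fp[X_1,\dots,X_n]$ and $t\in[n]$. Suppose that $P$ remains a nonzero polynomial in $X_t$ after substituting $X_j=b_j$ for all $j\ne t$. Then $P$ is nonzero at the point $\big(b_j+\tau/(j-\beta)\big)_{j\in[n]}$.
\end{lemma}
\begin{proof}
Substitute $\tau=(t-\beta)X$, and then $\beta=t$. The $t$th coordinate of the point becomes $b_t+X$, and every other coordinate becomes $b_j$.
\end{proof}

\begin{prop}\label{prop:square}
Let $0\le d\le m$, and let $I,J\in[n]^{2d+1}$ be injective, with at most $d$ cycles and at least one path. Then $\det V^d_{I,J}(a)\ne0$.
\end{prop}
\begin{proof}
For $d=0$ the determinant is $1$, so let $d\ge1$. Let $t=I_i$ be the first vertex of a path. Then $t$ occurs nowhere else in $I$ or $J$.

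By Proposition~\ref{prop:wide}, the other $2d$ rows of $V^d_{I,J}(\phi)$ are independent. So the cofactors of row $i$ form a nonzero vector in the kernel of those rows. Let this vector encode $(f,g)$. The polynomial $f$ is not constant. Otherwise $g$ would equal the same constant at $2d>d$ distinct points, and the vector would be zero.

If we replace $\phi_t$ by a variable $X$, the determinant becomes $f(X)-g(\phi_{J_i})$, which is nonzero. Now apply Lemma~\ref{lem:move}.
\end{proof}

\subsection{Independence of $2d$ rows}\label{sec:wide}

Let $K=\Fp(\gamma)$, let $z$ be a new variable, and put $\pi=z-\gamma$. On $K(z)$ we write $\partial$ for $\partial/\partial\gamma$ and a prime for $\partial/\partial z$. Every $H\in K(z)$ has a Laurent expansion in $\pi$ over $K$. We write $\ord H$ for its order, and $\res H$ for the coefficient of $\pi^{-1}$.

The notation $H\sim c\pi^j$ means that $H=c\pi^j+{}$terms of higher order, where $c\in K$ may be zero. It implies $\partial H\sim-jc\pi^{j-1}$ and $H'\sim jc\pi^{j-1}$. Therefore
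\begin{equation}\label{eq:lead}
\begin{aligned}
H\sim c\pi^{j}&\ \Longrightarrow\ \partial^aH\sim(-1)^a c\,\frac{j!}{(j-a)!}\,\pi^{j-a}&&(0\le a\le j),\\
H\sim c\pi^{-j}&\ \Longrightarrow\ \partial^bH\sim c\,\frac{(j+b-1)!}{(j-1)!}\,\pi^{-j-b}&&(j\ge1,\ b\ge0).
\end{aligned}
\end{equation}
Whenever we need a factorial to be nonzero in $K$, its argument is at most $4k<p$.

\begin{proof}[Proof of Proposition~\ref{prop:wide}]
Write $x_i=I_i$ and $y_i=J_i$, and omit the subscripts of $V$.

\emph{Step 1: the kernels at $\eta=0$.}
For $\nu\in K^{2d}$ put
\[ \omega_\nu=\sum_i\frac{\nu_i}{z-x_i},\qquad \psi_\nu=\sum_i\frac{\nu_i}{z-y_i}. \]
Since $1/(z-t)=-\sum_{s\ge1}u_t^s\pi^{s-1}$, the left kernel of $V^j(u)$ is
\[ \Lambda_j=\Big\{\nu:\ \textstyle\sum_i\nu_i=0,\ \ord\omega_\nu\ge j,\ \ord\psi_\nu\ge j\Big\}. \]
The same expansion shows that for $\nu\in\Lambda_0$ and $F,G\in K[1/\pi]$,
\begin{equation}\label{eq:res}
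\sum_i\nu_i\big(F(x_i)-G(y_i)\big)=-\res(\omega_\nu F-\psi_\nu G).
\end{equation}
Here $F(x_i)$ is the value of $F$ at $z=x_i$.

Let $R_j$ be the space of pairs $(F,G)=(f(1/\pi),g(1/\pi))$, with $f,g$ of degree at most $j$, such that $F(x_i)=G(y_i)$ for all $i$. The space $R_0$ is spanned by $(1,1)$, and $R_j/R_0$ is the right kernel of $V^j(u)$. By rank--nullity,
\begin{equation}\label{eq:dim}
\dim R_j-\dim\Lambda_j=2j+2-2d.
\end{equation}

Let $\delta=\dim\Lambda_d$. If $\delta=0$, the rows are independent already at $\eta=0$. So assume $\delta\ge1$.

Let $\mu\ge d$ be maximal with $\Lambda_\mu\ne0$, and choose $0\ne\lambda\in\Lambda_\mu$. The function $\omega_\lambda$ is nonzero and its numerator has degree at most $2d-2$. Hence $\mu\le2d-2$.

Let $r\ge1$ be minimal with $R_r\ne R_0$, and choose $(F,G)\in R_r\setminus R_0$. By \eqref{eq:dim} we have $\dim R_d=\delta+2$, so $r\le d$. Define
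\[ \lambda_A=\partial^{\mu-A}\lambda\quad(0\le A\le\mu),\qquad (F_B,G_B)=\partial^{B-r}(F,G)\quad(B\ge r). \]

The points $x_i,y_i$ lie in $\Fp$. So $\partial$ commutes with evaluation at these points, and with the maps $\nu\mapsto\omega_\nu$ and $\nu\mapsto\psi_\nu$. In particular $(F_B,G_B)\in R_B$ for all $B\ge r$. By \eqref{eq:lead},
\[ \lambda_A\in\Lambda_A\setminus\Lambda_{A+1}\quad(0\le A\le\mu),\qquad (F_B,G_B)\notin R_{B-1}\quad(r\le B\le\mu+1). \]
Thus $\Lambda_{j-1}/\Lambda_j$ and $R_j/R_{j-1}$ are both nonzero for $r\le j\le\mu+1$. Their dimensions add up to $2$ by \eqref{eq:dim}, so both are one-dimensional. It follows that
\begin{itemize}
\item the vectors $\lambda_A$ with $d\le A\le\mu$ form a basis of $\Lambda_d$, so $\mu=d+\delta-1$;
\item the pairs $(F_B,G_B)$ with $r\le B\le d$ form a basis of $R_d/R_0$, so $r=d-\delta$.
\end{itemize}
For $A$ and $B$ in these two ranges, put
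\[ \Omega_{AB}=\omega_{\lambda_A}F_B'-\psi_{\lambda_A}G_B'. \]
We prove the following claim at the end of the section.

\begin{claim}\label{clm:lead}
There is an integer $1\le h\le r$ such that $\Omega_{AB}\sim c_{AB}\,\pi^{A-B+h-1}$ for all $d\le A\le\mu$ and $r\le B\le d$, with $c_{AB}\in K$. Moreover, all pairs $(A,B)$ with $c_{AB}=0$ have the same value of the rational number $B/(A+1)$.
\end{claim}

\emph{Step 2: the perturbation.}
Let $v_B$ be the column vector encoding $(F_B,G_B)$. Extend the $\lambda_A$ and the $v_B$ to bases of $K^{2d}$ and $K^{2d+1}$. In these bases $V^d(u)$ has an invertible upper left block of order $2d-\delta$, and its other three blocks are zero.

We have $V^d(\phi)\equiv V^d(u)\pmod{\eta^E}$. So the upper left block of $V^d(\phi)$ is invertible over $K[[\eta]]$, and its Schur complement $M$ is a $\delta\times(\delta+1)$ matrix with
\[ M_{AB}\equiv\lambda_A^{T}\,V^d(\phi)\,v_B\pmod{\eta^{2E}}. \]
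It suffices to show that $M$ has rank $\delta$.

If $H=f(1/\pi)$ for a polynomial $f$ over $K$, then $H'(t)=-u_t^2f'(u_t)$, and so
\[ f(\phi_t)\equiv H(t)-\sum_{s=1}^{\ell-2}\eta^{E+s^2}u_t^sH'(t)\pmod{\eta^{2E}}. \]
Applying \eqref{eq:res} to $\pi^{-s}F_B'$ and $\pi^{-s}G_B'$ gives
\[ M_{AB}\equiv\sum_{s=1}^{\ell-2}\eta^{E+s^2}\res(\pi^{-s}\Omega_{AB})\pmod{\eta^{2E}}. \]
Since $h\le B\le A$, we have $1\le A-B+h\le\mu\le\ell-2$. In particular $(A-B+h)^2<E$. By Claim~\ref{clm:lead},
\begin{equation}\label{eq:val}
\text{the order of $M_{AB}$ in $\eta$ is at least }E+(A-B+h)^2,\text{ with equality if }c_{AB}\ne0.
\end{equation}

\emph{Step 3: a nonzero minor.}
Call $(A,B)$ a \emph{zero} if $c_{AB}=0$. All zeros have the same ratio $\rho=B/(A+1)$, and $\rho<1$. So every zero satisfies $A+1-B=(1-\rho)(A+1)$.

Each of the two diagonals $A-B=\delta-1$ and $A-B=\delta$ therefore contains at most one zero. If both contain one, then the zero on the second diagonal has the larger $A$. Let $A_0$ be the row of the zero on the first diagonal, or $A_0=d-1$ if there is none. For $d\le A\le\mu$ put
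\[ \sigma(A)=\begin{cases}A-\delta,&A\le A_0,\\ A-\delta+1,&A>A_0.\end{cases} \]
Then $\sigma$ is a strictly increasing map into $\{r,\dots,d\}$, and no pair $(A,\sigma(A))$ is a zero.

Consider the $\delta\times\delta$ minor of $M$ on the columns in the image of $\sigma$. By the rearrangement inequality, $\sigma$ is the unique bijection $\sigma'$ onto these columns that minimizes $\sum_A(A-\sigma'(A)+h)^2$. By \eqref{eq:val}, the term of $\sigma$ in the expansion of the minor has strictly smaller order in $\eta$ than every other term. So the minor is nonzero.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:lead}]
Write $\omega=\omega_\lambda$ and $\psi=\psi_\lambda$, and let
\[ \omega\sim w_1\pi^\mu,\quad \psi\sim w_2\pi^\mu,\quad F\sim f_r\pi^{-r},\quad G\sim g_r\pi^{-r}. \]
Neither $(w_1,w_2)$ nor $(f_r,g_r)$ is zero. Exchanging $I$ and $J$ only changes the sign of $\Omega_{AB}$, so we may assume $f_r\ne0$.

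By \eqref{eq:res}, $\res(\omega\,\partial^bF-\psi\,\partial^bG)=0$ for every $b\ge0$. Taking $b=\mu+1-r$ gives $w_1f_r=w_2g_r$. Hence $w_2\ne0$, and we may define
\[ \kappa=w_1/w_2=g_r/f_r\in\Fp(\gamma). \]
If $\partial\kappa\ne0$, let $\tilde\kappa\in\Fp(z)$ be obtained from $\kappa$ by replacing $\gamma$ with $z$. If $\partial\kappa=0$, let $\tilde\kappa=\kappa$. In both cases $\partial\tilde\kappa=0$ and $\tilde\kappa\sim\kappa\pi^0$. Put
\[ \xi=\omega-\tilde\kappa\psi,\qquad Z=G-\tilde\kappa F,\qquad \zeta=G'-\tilde\kappa F'=Z'+\tilde\kappa'F. \]
The leading terms cancel, so $\ord\xi\ge\mu+1$, $\ord Z\ge1-r$ and $\ord\zeta\ge-r$. Because $\partial\tilde\kappa=0$, we have
\begin{align}
\res(\xi\,\partial^bF)&=\res(\psi\,\partial^bZ)\qquad\text{for all }b\ge0,\label{eq:orth}\\
\Omega_{AB}&=\partial^{\mu-A}\xi\cdot\partial^{B-r}F'-\partial^{\mu-A}\psi\cdot\partial^{B-r}\zeta.\label{eq:omega}
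\end{align}

\emph{Case 1: $\partial\kappa\ne0$.}
Take $h=1$, and write $\xi\sim c_1\pi^{\mu+1}$ and $\zeta\sim c_2\pi^{-r}$.

Suppose that $c_1=c_2=0$. Since $\tilde\kappa'\sim(\partial\kappa)\pi^0$, the function $Z'=\zeta-\tilde\kappa'F$ has order exactly $-r$. A derivative has no $\pi^{-1}$ term, so $r\ge2$, and $Z$ has order exactly $1-r$. For $b=\mu+2-r$, the right side of \eqref{eq:orth} is then nonzero while the left side is zero. This contradiction shows that $(c_1,c_2)\ne(0,0)$.

By \eqref{eq:lead} and \eqref{eq:omega}, $\Omega_{AB}\sim c_{AB}\pi^{A-B}$ with
\[ c_{AB}=\pm\frac{\mu!\,(B-1)!}{(A+1)!\,(r-1)!}\Big((\mu+1)f_rc_1\cdot B+w_2c_2\cdot(A+1)\Big). \]
The expression in parentheses is a nonzero linear form in $(B,A+1)$. So if $c_{AB}=c_{A'B'}=0$, then $B(A'+1)\equiv B'(A+1)\pmod p$. Both sides are positive integers smaller than $2k^2<p$, so they are equal.

\emph{Case 2: $\partial\kappa=0$.}
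We first show that $\xi\ne0$. Otherwise, by differentiating, all of $\lambda_0,\dots,\lambda_\mu$ solve the linear equation $\omega_\nu=\kappa\psi_\nu$. These are $\mu+1>d$ independent vectors.

Now compare the poles of the two sides at $z=t$. The entry of $\nu$ on the arc leaving $t$ must be $\kappa$ times its entry on the arc entering $t$, where a missing arc counts as zero. So a solution $\nu$ vanishes on every path, and on each cycle it is determined by one entry. The solution space thus has dimension at most $d$, a contradiction.

Define $h\ge1$ by $\xi\sim c_1\pi^{\mu+h}$ with $c_1\ne0$. The numerator of $\xi$ has degree less than $4d$, so $\mu+h<4d$. The left side of \eqref{eq:orth} is first nonzero at $b=\mu+h+1-r$, where it equals
\[ c_0=c_1f_r\,\frac{(\mu+h)!}{(r-1)!}. \]
In this case $Z\in K[1/\pi]$. If $Z$ were in $K$, the right side of \eqref{eq:orth} would always vanish. So $Z\sim c_2\pi^{-j}$ with $c_2\ne0$ and $1\le j<r$. The right side is then first nonzero at $b=\mu+1-j$, where it equals $w_2c_2\,\mu!/(j-1)!$. Comparing the two sides gives
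\[ j=r-h,\qquad h<r,\qquad w_2c_2\,\frac{\mu!}{(r-h-1)!}=c_0. \]
Finally, $\zeta=Z'$. By \eqref{eq:lead} and \eqref{eq:omega}, $\Omega_{AB}\sim c_{AB}\pi^{A-B+h-1}$ with
\[ c_{AB}=\pm c_0\left(\frac{B!}{(A+h)!}-\frac{(B-h)!}{A!}\right)
=\pm c_0\,\frac{h!\,(B-h)!}{(A+h)!}\left(\binom Bh-\binom{A+h}h\right). \]
Since $1\le h<B<A+h\le3k$, condition \eqref{eq:suit} shows that no $c_{AB}$ is zero.
\end{proof}

\section{Deterministic construction for any $k$}\label{sec:any}

We now pass to a finite field and prove the main theorem.

\thmmain*

Let $a(Y)$ be the rational function obtained from $a_t$ in \eqref{eq:points} by replacing $t$ with a variable $Y$. Write $a=N/Q$, where $Q(Y)=(Y-\gamma)^\ell(Y-\beta)$. Both $N$ and $Q$ have degree at most $\ell$ in $\gamma$, at most $1$ in $\beta$, and at most $\ell+1$ in $Y$. Only $N$ involves $\tau$ and $\eta$, with degrees $1$ and less than $2\ell^2$, respectively.

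Let $w=4k-2$, and define three \emph{test polynomials}:
\begin{gather*}
P_1=Q(Y_1),\qquad P_2=Q(Y_1)Q(Y_2)\big(a(Y_1)-a(Y_2)\big),\\
P_3=\prod_{j=1}^{w}Q(Y_j)^m\cdot\det V^m_{(1,\dots,2k-1),(2k,\dots,w)}\big(a(Y_1),\dots,a(Y_w)\big).
\end{gather*}
Each term in the expansion of $P_3$ is a product of $mw<\ell^2$ factors of the form $N(Y_j)$ or $Q(Y_j)$. Exactly $m(m+1)<\ell^2/4$ of these have the form $N(Y_j)$. It follows that every test polynomial satisfies
\begin{equation}\label{eq:deg}
\deg_\gamma<\ell^3,\qquad\deg_\eta<\ell^4,\qquad\deg_\beta<\ell^2,\qquad\deg_\tau<\ell^2,\qquad\deg_{Y_j}<\ell^2.
\end{equation}
Let $\widehat P_i(Y_1,\dots,Y_w,T)$ be the result of the Kronecker substitution
\[ (\gamma,\eta,\beta,\tau)=\big(T,\ T^{\ell^3},\ T^{\ell^7},\ T^{\ell^9}\big). \]
By \eqref{eq:deg}, it sends distinct monomials in $\gamma,\eta,\beta,\tau$ to distinct powers of $T$, with exponents below $\ell^{11}$. So for $y\in\Fp^w$, we have $\widehat P_i(y,T)\ne0$ whenever $P_i(y)\ne0$.

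Call $\theta\in\overline{\F}_p$ \emph{admissible} if it is not a root of any nonzero polynomial of the form $\widehat P_i(y,T)$ with $y\in\Fp^w$.

\begin{cnst}\label{cnst}
Let $p$ be a suitable prime and let $\theta$ be admissible. Over $\F_q=\Fp(\theta)$, take the evaluation points
\[ \alpha_t=\frac1{t-\theta}+\sum_{s=1}^{\ell-2}\frac{\theta^{\ell^3(\ell^2+s^2)}}{(t-\theta)^{s+2}}+\frac{\theta^{\ell^9}}{t-\theta^{\ell^7}},\qquad t=1,\dots,n. \]
\end{cnst}

\begin{prop}\label{prop:cnst}
The points of Construction~\ref{cnst} are well defined and distinct. The resulting $[n,k]_q$ RS-code corrects $n-2k+1$ insdel errors.
\end{prop}
\begin{proof}
Admissibility for $P_1$ shows that the denominators are nonzero, and admissibility for $P_2$ shows that the points are distinct.

Let $I,J\in[n]^{2k-1}$ be increasing with at most $m$ loops. They have no other cycles, and not all arcs are loops, so they have a path. By Proposition~\ref{prop:square}, $P_3(y)\ne0$ for $y=(I,J)$. Hence $\widehat P_3(y,\theta)\ne0$, that is, $\det V^m_{I,J}(\alpha)\ne0$. Now apply Proposition~\ref{prop:cond}.
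\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Find a suitable prime $p=O(n+k^5)$ by Lemma~\ref{lem:prime}. Shoup's deterministic algorithm \cite{Sho} finds an irreducible polynomial of degree $e$ over $\Fp$ in time $\poly(p,e)$. Run it with $e=\ell^{11}$, and let $\theta$ be a root of the output.

Every $\widehat P_i(y,T)$ has coefficients in $\Fp$ and degree less than $e$, so $\theta$ is admissible. Computing the points of Construction~\ref{cnst} takes $\poly(n)$ further operations in $\Fp$.
\end{proof}

\section{Construction with field size $n^{O(k)}$}\label{sec:small}

In this section we find an admissible element of much smaller degree.

\thmsmall*

The polynomials that $\theta$ must avoid depend on only $w$ parameters. So any $e>w$ roots of one of them satisfy a fixed algebraic relation.

\begin{lemma}\label{lem:ann}
Let $U_1,\dots,U_S\in\Fp[Y_1,\dots,Y_w,T]$ have degree at most $D$ in each variable. Let $e>w$ and $L$ be positive integers with
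\begin{equation}\label{eq:L}
L^{e-w}>S\,D^{e+1}(2eD)^w.
\end{equation}
Then there is a nonzero $H\in\Fp[T_1,\dots,T_e]$, of degree less than $L$ in each variable, with the following property. If $y\in\Fp^w$, $U_s(y,T)\ne0$, and $\theta_1,\dots,\theta_e\in\overline{\F}_p$ are roots of $U_s(y,T)$, then $H(\theta_1,\dots,\theta_e)=0$. Given the $U_s$, such an $H$ can be computed in time $\poly(L^e,\log p)$.
\end{lemma}
\begin{proof}
Fix $s\in[S]$ and $j\in[D]$. Let $U$ be the part of $U_s$ of degree at most $j$ in $T$, and let $c(Y)$ be its coefficient of $T^j$. Define $r_0=1$ and
\[ r_{b+1}=cTr_b-(\text{coefficient of }T^{j-1}\text{ in }r_b)\cdot U. \]
By induction, $r_b\equiv c^bT^b\pmod U$, and $r_b$ has degree less than $j$ in $T$ and at most $bD$ in each $Y_i$. For $0\le b<L$ put $\rho_b=c^{L-b}r_b$.

We require the coefficients $H_{b_1\dots b_e}$ of $H$ to satisfy the polynomial identity
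\begin{equation}\label{eq:ann}
\sum_{0\le b_1,\dots,b_e<L}H_{b_1\dots b_e}\prod_{i=1}^e\rho_{b_i}(Y,T_i)=0.
\end{equation}
This amounts to at most $D^e(eLD+1)^w$ homogeneous linear equations. Over all $s$ and $j$ we get at most $SD^{e+1}(2eLD)^w$ equations. By \eqref{eq:L}, this is fewer than the $L^e$ unknowns. Gaussian elimination therefore finds a nonzero solution within the stated time.

Now suppose that $U_s(y,T)$ is nonzero and has roots $\theta_1,\dots,\theta_e$, and let $j\ge1$ be its degree. For this $j$ we have $U(y,T)=U_s(y,T)$ and $c(y)\ne0$. Hence $\rho_b(y,\theta_i)=c(y)^L\theta_i^b$, and \eqref{eq:ann} gives $c(y)^{eL}H(\theta_1,\dots,\theta_e)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Put $e=w+\lceil\varepsilon k\rceil\le(4+\varepsilon)k$. We apply Lemma~\ref{lem:ann} to the polynomials $\widehat P_i$, for which $S=3$ and $D=\ell^{11}$. Since $e-w\ge\varepsilon k$, condition \eqref{eq:L} holds for some $L=k^{O(1/\varepsilon)}$.

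By Lemma~\ref{lem:prime}, we can find a suitable prime with $eL<p\le2n+k^{O(1)}$. The $\widehat P_i$ have $O(k)$ variables and degree $k^{O(1)}$. We can therefore expand them, and compute $H$, in time $k^{O(k)}\poly(\log p)$.

Construct $\F_{p^e}$ using \cite{Sho}, and let $b_1,\dots,b_e$ be a basis of it over $\Fp$. The Moore matrix $(b_j^{p^{i-1}})_{i,j\in[e]}$ is invertible. Hence
\[ H\Big(\sum_jb_jZ_j,\ \sum_jb_j^pZ_j,\ \dots,\ \sum_jb_j^{p^{e-1}}Z_j\Big) \]
is a nonzero polynomial in $Z_1,\dots,Z_e$ of total degree less than $eL$. It is nonzero at some point $(z_1,\dots,z_e)\in\{0,\dots,eL-1\}^e\subseteq\Fp^e$. We find such a point by trying all $k^{O(k)}$ candidates.

The element $\theta=\sum_jz_jb_j$ then satisfies $H(\theta,\theta^p,\dots,\theta^{p^{e-1}})\ne0$. If $\theta$ were a root of a nonzero $\widehat P_i(y,T)\in\Fp[T]$, then all its conjugates would be roots too, contradicting Lemma~\ref{lem:ann}. So $\theta$ is admissible, and Proposition~\ref{prop:cnst} gives the required code with $q\le p^e$.
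\end{proof}

\section{Correcting permutations}\label{sec:perm}

\thmperm*

Let $\beta',\tau'$ be two more indeterminates, and put $\tilde a_t=a_t+\tau'/(t-\beta')$. For disjoint nonempty sets $C_1,\dots,C_k\subseteq[n]$, let
\[ W_{C_1,\dots,C_k}(\alpha)=\det\Big(\sum_{t\in C_j}\alpha_t^s\Big)_{1\le j\le k,\ 0\le s\le m}. \]
This determinant, and the case distinction by the number of cycles, come from \cite{Con,ZSZG}.

\begin{prop}\label{prop:perm}
\begin{enumerate}
\item If $I,J\in[n]^{2k-1}$ are injective with at most $m$ cycles, then $\det V^m_{I,J}(\tilde a)\ne0$.
\item If $|C_1|+\dots+|C_k|\le2k-1$, then $W_{C_1,\dots,C_k}(\tilde a)\ne0$.
\end{enumerate}
\end{prop}
\begin{proof}
1. If there is a path, set $\tau'=0$ and use Proposition~\ref{prop:square}. Otherwise all $2m+1$ arcs lie on at most $m$ cycles, so some cycle has length at least $3$. Let $t$ be a vertex of that cycle, and replace $a_t$ by a variable $X$ in $V^m_{I,J}(a)$.

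The coefficient of $X^{2m}$ in the determinant is $\pm\det V^{m-1}_{I',J'}(a)$, where $(I',J')$ is obtained by deleting the two arcs at $t$. This pair has a path and at most $m-1$ cycles. So the coefficient is nonzero by Proposition~\ref{prop:square}. Now apply Lemma~\ref{lem:move} with $\beta',\tau'$.

2. It suffices to show that $W_{C_1,\dots,C_k}(u)\ne0$. Consider the vectors $\nu$ over $K$, indexed by $\bigcup_jC_j$, that are constant on each $C_j$ and have sum zero. Since $0<|C_j|<p$, they form a space of dimension $m$. This space is closed under $\partial$.

If the determinant vanishes, the space contains some $\nu\ne0$ for which $\omega=\sum_t\nu_t/(z-t)$ satisfies $m\le\ord\omega<2k$. By \eqref{eq:lead}, the functions $\omega,\partial\omega,\dots,\partial^m\omega$ have distinct finite orders. So $\nu,\partial\nu,\dots,\partial^m\nu$ are $m+1$ independent vectors in the space, a contradiction.
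\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
Repeat Section~\ref{sec:any} with $\tilde a$ in place of $a$, and with the extra factor $Y-\beta'$ in $Q$. For each choice of the sizes $|C_1|,\dots,|C_k|$ with sum at most $2k-1$, add one more test polynomial: the determinant $W$, with one variable $Y_j$ for each element of the sets, multiplied by $\prod_jQ(Y_j)^m$. This adds at most $4^k$ test polynomials.

The same count of factors shows that all test polynomials satisfy \eqref{eq:deg}, and have degree less than $\ell^2$ in each of $\beta'$ and $\tau'$. Extend the Kronecker substitution by $\beta'=T^{\ell^{11}}$ and $\tau'=T^{\ell^{13}}$. Then every $\theta$ of degree $\ell^{15}$ over $\Fp$ is admissible. The proof of Theorem~\ref{thm:small} also goes through, because \eqref{eq:L} still holds with $L=k^{O(1/\varepsilon)}$ when $S\le4^k+3$ and $D=\ell^{15}$.

Let $\alpha$ be the evaluation vector given by an admissible $\theta$. Suppose that $f(\alpha_{I_i})=g(\alpha_{J_i})$ for all $i$, where $I,J\in[n]^{2k-1}$ are injective and $f,g$ have degree at most $m$. We show that $f=g$.

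If there are at most $m$ cycles, then $\det V^m_{I,J}(\alpha)\ne0$ by part~1 of Proposition~\ref{prop:perm}, so $f=g$. Otherwise let $C_1,\dots,C_k$ be the vertex sets of $k$ of the cycles. Summing the equations along each cycle gives $\sum_{t\in C_j}(f-g)(\alpha_t)=0$ for every $j$. By part~2 we have $W_{C_1,\dots,C_k}(\alpha)\ne0$, so again $f=g$.
\end{proof}

\section{Open questions}\label{sec:open}

The main remaining question is whether field size $n^{O(k)}$ can be reached in deterministic polynomial time when $k$ grows faster than $\log n/\log\log n$. By Proposition~\ref{prop:cnst}, it would suffice to find an admissible element of degree $O(k)$ in time $\poly(n)$. We have not optimized the exponent $11$. However, the determinants have degree about $k^2$ in the evaluation points, so an argument that relies only on their degree is unlikely to go below $n^{O(k^2)}$.

The smallest possible field size remains unknown for every fixed $k\ge3$. The lower bound of \cite{CST} is $\Omega\big(n^{(2k-1)/(k-1)}\big)$, which is far from the upper bounds.

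Finally, our codes can be constructed and encoded in polynomial time, but we do not know how to decode them in polynomial time when $k$ is unbounded.

\end{document}
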